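# Finite ω-semigroups characterise the regular languages of infinite trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumensath proved that a language of infinite trees is regular if and only if it is recognised by a finitary branch-continuous tree algebra. We give a characterisation that needs no order, distributivity, continuity or skeleton, only finiteness. Sets of contexts form an ω-semigroup under substitution. We prove that a language $L$ is regular if and only if a morphism from this ω-semigroup to a finite one determines whether a set of trees lies inside $L$, and whether it lies outside $L$. This yields a Myhill–Nerode theorem for arbitrary infinite trees and a purely algebraic definition of regular tree algebras.

## 1. Introduction

Trees are labelled by a finite ranked alphabet $\Sigma$ and may be finite or infinite. A *language* is regular if it is definable in monadic second-order logic (MSO). A *tree* is regular if it has finitely many distinct subtrees.

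### 1.1 Previous results

A language of ω-words is regular if and only if a finite ω-semigroup recognises it [PP]. A similar theorem holds for trees with countably many branches [ISB].

For general trees one uses algebras with one sort for each arity. In Blumensath's *tree algebras* a variable occurs at most once in a term. In *ω-clones* variables may repeat. An algebra is *finitary* if it is finitely generated and each sort is finite. The best previous results are the following.

* Blumensath [B18] proved that the regular languages are those recognised by finitary *branch-continuous* tree algebras. These are complete, distributive, join-continuous, and generated by a meet-continuously embedded skeleton. Syntactic algebras need not be of this kind.
* The *regular tree algebras* [B20] form a pseudo-variety containing the syntactic algebras, but their definition refers to regular languages. A purely algebraic definition is asked for in [B18]. There is a characterisation through auxiliary "deterministic" algebras in [B20], and a simpler one is asked for in [B26].
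* Bojańczyk and Klin [BK] constructed a finitary ω-clone recognising a non-regular language. They ask for a definition of regular algebras that uses only structural properties such as finiteness. They point out that continuity along branches imposes an implicit automaton structure.
* Colcombet, Doumane and Kuperberg [CDK] proved that finiteness suffices *on regular trees*. A language of regular trees recognised by a sort-wise finite algebra, with repeated variables allowed, is the restriction of a regular language. By [BK], the corresponding statement for all trees is false.

### 1.2 Sets of contexts

A *context* is a tree over $\Sigma\cup\{\Box\}$, where $\Box$ is nullary. Its $\Box$-leaves are its *holes*. There may be none, or infinitely many. The one-node context $\Box$ is called *trivial*. Let $C$ be the set of contexts and $T\subseteq C$ the set of $\Sigma$-trees. We identify $c$ with $\{c\}$.

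Write $c(d_z)_z$ for the result of plugging $d_z$ into each hole $z$ of $c$. For $U,V\subseteq C$, put
$$UV=\{c(d_z)_z : c\in U,\ \text{all } d_z\in V\}.$$
Different holes are filled independently. This is outside-in substitution [ES].

The infinite product $V_0V_1\cdots$ consists of the trees $t\in T$ that are limits of a sequence
$$p_0=\Box,\qquad p_{n+1}\in p_nV_n.$$
Here "limit" means that every node of $t$ occurs with its label in some $p_n$. Put $V^\omega=VV\cdots$.

These products are monotone and associative, including under regrouping of infinite products. So the subsets of $C$ and the subsets of $T$ form an ω-semigroup $\mathcal P_\Sigma$.

For $X\subseteq T$ we make three definitions.

* In analogy with Arnold's congruence [Ar], put $c\equiv_X c'$ if, for all $U,W\subseteq C$,
$$U(cW)^\omega\subseteq X\iff U(c'W)^\omega\subseteq X.$$
* $X$ has *finite character* if, for all $u\in C$ and $V\subseteq C$, we have $uV^\omega\subseteq X$ whenever $uF^\omega\subseteq X$ for every finite $F\subseteq V$.
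* Add a new binary letter $\oplus$. A *resolution* of a tree or context over $\Sigma\cup\{\oplus\}$ is obtained by keeping one child of each $\oplus$-node and contracting the $\oplus$-nodes. Choices that leave an infinite path of $\oplus$-nodes are disallowed. Let $\forall X$ be the set of trees all of whose resolutions lie in $X$.

### 1.3 New results

**Theorem 1.** *For $L\subseteq T$ the following are equivalent. Each of* (b)–(e) *is required for both $X=L$ and $X=T\setminus L$.*

* (a) *$L$ is regular.*
* (b) *There is a morphism $\varphi$ from $\mathcal P_\Sigma$ to a finite ω-semigroup such that, for $Y\subseteq T$, the value $\varphi(Y)$ determines whether $Y\subseteq X$.*
* (c) *The equivalence $\equiv_X$ has finite index, and $X$ has finite character.*
* (d) *The inclusion $U(VW)^\omega\subseteq X$ has finitely many maximal solutions $(U,V,W)$, and every solution lies below one of them.*
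* (e) *$\forall X$ is recognised by a sort-wise finite ω-clone.*

In (b) the finite ω-semigroup is arbitrary, and $\varphi$ need not respect unions or inclusions.

By (e), the regular languages form the **largest** class that is closed under complement and under $X\mapsto\forall X$ and whose members are recognised by sort-wise finite ω-clones.

The core of the proof is a one-sided statement.

**Theorem 2.** *If $X$ satisfies* (d), *then some regular language $X^\circ\subseteq X$ contains every regular tree of $X$.*

Now let $\mathfrak A$ be a finitary tree algebra or ω-clone, with product $\pi$ and finite generating set $\Gamma$. Its terms of arity $m$ form a regular set of trees over $\Gamma_m=\Gamma\cup\{x_0,\dots,x_{m-1}\}$. For $a\in A_m$, let $L_a$ be the set of these terms with product $a$. The algebra is *regular* if every $L_a$ is regular. This does not depend on $\Gamma$ [B20, B26].

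**Theorem 3.** *The following are equivalent.*

* (i) *$\mathfrak A$ is regular.*
* (ii) *For each $m$, the map sending a set of $\Gamma_m$-trees to the set of products of the terms in it factors through a morphism from $\mathcal P_{\Gamma_m}$ to a finite ω-semigroup.*

*If $\mathfrak A$ is an ω-clone, these are also equivalent to:*

* (iii) *Whenever a term is cut into pieces, finitely many of those pieces can be folded into a term with the same product.*

Cuts and foldings are defined in Sections 2 and 7. Condition (ii) is a definition of regular algebras by finiteness alone, as asked for in [B18] and [BK]. Condition (iii) is an axiomatisation by infinite disjunctions of equations. I do not obtain the axiomatisation by inequalities that [B26] also asks for.

### 1.4 Credit and tools

The idea of splitting a letter into unary directions by means of extremal solutions is due to [CDK]. Sections 4 and 5 adapt it. The passage to arbitrary trees is new, and rests on Lemma 5, Section 6, and the use of both $L$ and its complement.

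Maximal solutions go back to Conway [Co]. For regular tree languages they were studied in [CDDMS]. The implications *from* regularity above use standard techniques. The contribution is their converses.

We use the following classical results; see [Th].

* Regular tree languages are exactly those accepted by nondeterministic parity automata, and each non-empty one contains a regular tree (Rabin).
* Every ω-regular language has a deterministic parity automaton (McNaughton).
* Parity games are positionally determined (Emerson–Jutla, Mostowski).

We also use that every regular tree language is recognised by a finitary ω-clone [BK, B26]. Priorities are positive integers, and the largest one seen infinitely often must be even.

## 2. Cuts

A *cut* of a context is a set of nodes containing the root and all holes. The *piece* at a non-hole cut node extends from that node down to the next cut nodes, which become its holes. Pieces are never trivial.

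Let $V^\infty$ be the set of contexts having a cut with all pieces in $V$. In particular, $\Box\in V^\infty$. We have
$$V^\omega=V^\infty\cap T,\qquad W\subseteq V^\infty\ \Longrightarrow\ W^\omega\subseteq V^\omega, \tag{1}$$
$$(VW)^\omega=V(WV)^\omega, \tag{2}$$
$$(V\cup W)^\omega=V^\infty(WV^\infty)^\omega. \tag{3}$$

For (1), given a sequence $(p_n)$, the nodes that are holes of some $p_n$ form a cut of the limit. Conversely, the pieces of a cut can be inserted generation by generation. The implication follows by refining cuts.

Identity (2) is associativity. For the inclusion $\subseteq$ in (3), keep only the cut nodes whose pieces are not in $V$. The reverse inclusion follows by refining cuts.

We also use that $(V\cup V')W=VW\cup V'W$, and that $Y^\omega=Y$ for $Y\subseteq T$.

## 3. The finiteness conditions

**Lemma 4.** *A regular language $X$ satisfies* (b) *and* (e).

*Proof.* The language $\forall X$ is MSO-definable: quantify over the choices and interpret the resolution in the given tree. This gives (e).

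For (b), take a parity automaton for $T\setminus X$. A run on a context obeys the transitions at non-hole nodes and the parity condition on infinite branches. The *exit* of a hole $z$ is the pair consisting of its state and the largest priority strictly above it. We use priority $0$ if $z$ is the root.

Let $\varphi(V)$ be the set of pairs $(q,\theta)$ such that some member of $V$ has a run with root state $q$ and all exits in the set $\theta$. There are finitely many possible values. For $Y\subseteq T$, the value $\varphi(Y)$ determines whether $Y\subseteq X$. It remains to show that the kernel of $\varphi$ is a congruence.

Suppose $\varphi(V_n)=\varphi(V_n')$ for all $n$. Take a run on a member of the finite or infinite product of the $V_n$, built by a sequence $(p_n)$. We construct a sequence $(p_n')$ for the $V_n'$, with runs from the same root state. We also construct state-preserving maps $f_n$ from the holes of $p_n'$ to the holes of $p_n$.

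Let $z$ be a hole of $p_n'$. The context plugged into $f_n(z)$ carries a run with some root state $q$ and set of exits $\theta$. Plug into $z$ a member of $V_n'$ with a run from $q$ whose exits lie in $\theta$. Let $f_{n+1}$ send each of its holes to a hole of the former context with the same exit.

For a finite product, this gives a run with no new exits.

For an infinite product, consider a chain $z_0'\le z_1'\le\cdots$ with $z_n'$ a hole of $p_n'$. It maps to a chain of holes of the $p_n$ with the same sequence of exit priorities. The latter chain follows an infinite branch, so the limit superior of these priorities is positive and even. Hence the chain $(z_n')$ is not eventually constant, and its branch satisfies the parity condition. Thus $(p_n')$ has a limit in $T$. Every other infinite branch of the limit eventually stays in one plugged context, so we have a run. ∎

**Lemma 5.** *Each of* (b) *and* (e) *implies* (c).

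*Proof.* In both cases there is an equivalence $\sim$ of finite index on the countable subsets of $C$ such that
$$V_n\sim V_n'\ \text{for all }n\quad\Longrightarrow\quad\bigl(V_0V_1\cdots\subseteq X\iff V_0'V_1'\cdots\subseteq X\bigr). \tag{4}$$

Under (b), take the kernel of $\varphi$.

Under (e), represent $V=\{c_0,c_1,\dots\}$, with repetitions allowed, by $\widehat V=\oplus(c_0,\oplus(c_1,\dots))$. Represent $\emptyset$ by the tree consisting only of $\oplus$-nodes. The resolutions of $\widehat V$ are the members of $V$. The resolutions of the single tree $\widehat V_0\widehat V_1\cdots$ are the members of $V_0V_1\cdots$. Put $V\sim V'$ if $\widehat V$ and $\widehat{V'}$ have the same image, of sort $0$ or $1$, in the ω-clone. Its associative law gives (4).

*Finite index.* Every member of $U(cW)^\omega$ lies in $U_0(cW_0)^\omega$ for some countable $U_0\subseteq U$ and $W_0\subseteq W$. By (4), $\{c\}\sim\{c'\}$ therefore implies $c\equiv_X c'$.

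*Finite character.* Suppose $uF^\omega\subseteq X$ for all finite $F\subseteq V$, and let $t\in uV^\omega$. Below $u$, the tree $t$ is cut into countably many pieces from $V$. Exhaust these by finite sets $F_0\subseteq F_1\subseteq\cdots$ and put $V_n=F_n\cup\{\Box\}$. After passing to a subsequence, all $V_n$ are $\sim$-equivalent.

By (1), $uV_0^\omega=uF_0^\omega\subseteq X$. By (4), $uV_0V_1\cdots\subseteq X$. This product contains $t$: at stage $n$, plug into each hole the piece that belongs there if it lies in $F_n$, and plug in $\Box$ otherwise. Each piece has only finitely many pieces above it, so it is eventually inserted. ∎

**Lemma 6.** *Condition* (c) *implies* (d).

*Proof.* Let $\overline V$ be the union of the $\equiv_X$-classes meeting $V$. We claim that
$$U(VW)^\omega\subseteq X\quad\Longrightarrow\quad U(\overline VW)^\omega\subseteq X. \tag{5}$$

Put $N=(VW)^\infty$. For every context $d$, identity (3) gives
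$$U\bigl((V\cup\{d\})W\bigr)^\omega=UN(dWN)^\omega.$$
This set lies in $X$ when $d\in V$, hence also when $d$ is $\equiv_X$-equivalent to a member of $V$. By repetition, we can add any finitely many members of $\overline V$ to $V$. Every finite subset of $\overline VW$ lies in $FW$ for some finite $F\subseteq\overline V$. So finite character gives (5).

By (2), we can apply (5) to $W$ as well. We can apply it to $U$ because $UY=\Box(UY)^\omega$ for $Y=(VW)^\omega$. Hence every solution lies below a solution whose components are unions of classes. There are finitely many such triples. ∎

## 4. The automaton

Sections 4–6 prove Theorem 2. Assume that $X$ satisfies (d).

Call two contexts *similar* if they belong to exactly the same middle components of maximal solutions. From now on, $\overline V$ is the closure of $V$ under similarity, and $V$ is *saturated* if $V=\overline V$. There are finitely many saturated sets. Implication (5) holds for this closure, since every solution lies below a maximal one.

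Consider a tuple $\tau=(a,R_1,\dots,R_n)$, where $a\in\Sigma$ has arity $n$ and $R_i\subseteq C$. Put
$$M_\tau=a(R_1,\dots,R_n)=\{a(r_1,\dots,r_n):r_i\in R_i\},\qquad Y_\tau=M_\tau^\omega.$$

For $1\le i\le n$, define $S_{\tau,i}\subseteq C$ as follows. Add a new nullary letter $\bullet$, form
$$a(R_1,\dots,R_i\cup\{\bullet\},\dots,R_n)^\omega,$$
and turn every $\bullet$ into a hole.

**Lemma 7.** *For every $D\subseteq C$,*
$$(S_{\tau,i}D)^\omega=a(R_1,\dots,R_i\cup D,\dots,R_n)^\omega.$$

*Proof.* Write the right side as $K^\omega$. A member of $S_{\tau,i}D$ arises from a tree cut into pieces $a(r_1,\dots,r_n)$ by replacing each $r_i=\bullet$ with a member of $D$. Adding the new holes to the cut shows that $S_{\tau,i}D\subseteq K^\infty$. So (1) gives the inclusion $\subseteq$.

Conversely, cut a tree into pieces $a(r_1,\dots,r_n)\in K$. Mark those $i$-th arguments $r_i$ that are not in $R_i$. The root and the nodes at the holes of the marked arguments form a cut with pieces in $S_{\tau,i}D$. ∎

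For a fixed $P\subseteq C$, consider the inclusion
$$P\,a(R_1,\dots,R_n)^\omega\subseteq X \tag{6}$$
in the unknowns $R_1,\dots,R_n$. By Lemma 7 and (2), its left side equals $PS_{\tau,i}(R_iS_{\tau,i})^\omega$. By (5) and Lemma 7, a solution remains a solution when $R_i$ is replaced by $\overline{R_i}$. Therefore every solution of (6) lies below a maximal one, and maximal solutions have saturated components.

A *state* is a tuple $\tau=(a,R_1,\dots,R_n)$ such that $(R_1,\dots,R_n)$ is a maximal solution of (6) for some $P$. Fix one such $P$ and call it $P_\tau$. There are finitely many states.

An *arrow* is a pair $e=(\tau,i)$ with $\tau$ a state and $1\le i\le n$. Write $R_e=R_i$, $S_e=S_{\tau,i}$, $Y_e=Y_\tau$ and $P_e=P_\tau$. The key property of arrows is
$$D\subseteq R_e\iff(S_eD)^\omega\subseteq Y_e\iff P_e(S_eD)^\omega\subseteq X. \tag{7}$$
The first condition implies the second by Lemma 7. The second implies the third because $P_eY_e\subseteq X$. The third implies the first by Lemma 7 and maximality.

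A state $\sigma$ *may follow* $e$ if $Y_\sigma\subseteq R_e$. Since $S_eY_\sigma\subseteq T$, property (7) then gives
$$S_eY_\sigma\subseteq Y_e. \tag{8}$$

Let $E$ be the set of arrows. For $w=e_1\cdots e_k\in E^*$, put $S_w=S_{e_1}\cdots S_{e_k}$. For the empty word this is $\{\Box\}$. Define
$$\Pi_e=\{w\in E^*:S_w\subseteq R_e\},\qquad \mathcal W=\bigcup_{e\in E}E^*(e\,\Pi_e)^\omega.$$

**Lemma 8.** *The word language $\mathcal W$ is ω-regular.*

*Proof.* Put $V\approx V'$ if $U(VW)^\omega\subseteq X\iff U(V'W)^\omega\subseteq X$ for all $U,W$. This is a monoid congruence, because
$$U(AVBW)^\omega=UA(V\,BWA)^\omega.$$
It has finite index, because $V\approx\overline V$. By (7), $V\subseteq R_e$ holds exactly when $P_eS_e(VS_e)^\omega\subseteq X$. This depends only on the $\approx$-class of $V$. Hence every $\Pi_e$ is regular. ∎

Let $X^\circ$ be the set of trees with a labelling $\rho$ by states such that:

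1. each node $u$ carries the letter of $\rho(u)$;
2. $Y_{\rho(\mathrm{root})}\subseteq X$;
3. the state at the $i$-th child of $u$ may follow the arrow $(\rho(u),i)$;
4. the sequence of arrows along every infinite branch lies in $\mathcal W$.

By Lemma 8, $X^\circ$ is MSO-definable.

## 5. Every regular tree of $X$ lies in $X^\circ$

Let $t\in X$ be regular and let $N$ be its finite set of subtrees. Write each $v\in N$ as $v=a_v(v_1,\dots,v_n)$.

A *family* $R$ assigns a saturated set $R_{v,i}$ to each pair $(v,i)$. An *$R$-derivation* of a context is a cut whose nodes are labelled by elements of $N$, subject to the following rule. The piece at a non-hole cut node labelled $v$ has the form $a_v(c_1,\dots,c_n)$, where for each $i$ either

* $c_i=\Box$, and the corresponding cut node is labelled $v_i$; or
* $c_i\in R_{v,i}$, and all cut nodes at holes of $c_i$ are labelled $v$.

Let $D(u,v)$ be the set of contexts having an $R$-derivation with root labelled $u$ and all holes labelled $v$. The set $D(u)=D(u,v)\cap T$ does not depend on $v$. Gluing derivations gives
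$$\Box\in D(v,v),\qquad D(u,v)D(v,w)\subseteq D(u,w),\qquad D(v,v)^\omega\subseteq D(v). \tag{9}$$

For the family of empty sets, $D(t)=\{t\}\subseteq X$. There are finitely many families, so we can choose a componentwise maximal $R$ with $D(t)\subseteq X$.

**Lemma 9.** *For every $v\in N$, the tuple $\tau_v=(a_v,R_{v,1},\dots,R_{v,n})$ is a state, and $D(v_i,v)\subseteq R_{v,i}$ for every $i$.*

*Proof.* Put $P=D(t,v)$ and $Q_i=R_{v,i}\cup D(v_i,v)$. Then $a_v(Q_1,\dots,Q_n)\subseteq D(v,v)$, so (9) gives
$$P\,a_v(Q_1,\dots,Q_n)^\omega\subseteq D(t)\subseteq X.$$
Extend $(Q_i)$ to a maximal solution $(Q_i')$ of (6) for this $P$. Let $R'$ be the family obtained from $R$ by replacing each $R_{v,i}$ with $Q_i'$.

Take a tree with an $R'$-derivation whose root is labelled $t$. Keep only the cut nodes labelled $v$. The families $R$ and $R'$ agree at all other labels. So the part above the first $v$-nodes lies in $P$, and the $i$-th argument of each piece below lies in $Q_i'\cup D(v_i,v)=Q_i'$. The tree therefore belongs to $P\,a_v(Q_1',\dots,Q_n')^\omega\subseteq X$.

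By maximality, $R'=R$. Hence $R_{v,i}=Q_i=Q_i'$, which proves both claims. ∎

Label each node of $t$ whose subtree is $v$ by $\tau_v$. Condition 1 is immediate.

Since $M_{\tau_v}\subseteq D(v,v)$, we have $Y_{\tau_v}\subseteq D(v)$. This gives condition 2. It also gives condition 3, because
$$Y_{\tau_{v_i}}\subseteq D(v_i)\subseteq D(v_i,v)\subseteq R_{v,i}.$$

For condition 4, note that $S_{\tau_v,i}\subseteq D(v,v_i)$: label the cut nodes in its definition by $v$ and the holes by $v_i$. On an infinite branch, some pair $(v,i)$ of subtree and direction occurs infinitely often. The word $w$ of arrows strictly between two consecutive occurrences describes a path from $v_i$ to $v$. By (9) and Lemma 9,
$$S_w\subseteq D(v_i,v)\subseteq R_{v,i}.$$
So the branch lies in $\mathcal W$, and $t\in X^\circ$.

## 6. Every tree of $X^\circ$ lies in $X$

In this section trees need not be regular.

Take a deterministic parity automaton for $\mathcal W$ in which all states are reachable. Form a finite graph $H$ whose vertices are the pairs $h=(q,\tau)$, where $q$ is a state of this automaton and $\tau$ is a state from Section 4. Whenever $\sigma$ may follow $e=(\tau,i)$, there is an edge labelled $e$ from $(q,\tau)$ to $(q\cdot e,\sigma)$.

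The vertex $h=(q,\tau)$ has the priority of $q$, and we put $Y_h=Y_\tau$. The *priority of a walk* is the largest priority of a source of one of its edges, or $0$ for the empty walk. For a walk $\gamma$, let $S_\gamma$ be the product along its labels. By (8),
$$S_\gamma Y_h\subseteq Y_g\qquad\text{for every walk }\gamma\text{ from }g\text{ to }h. \tag{10}$$

Let $G(h,k,g)$ be the set of contexts $c$ such that
$$(cS_\gamma)^\omega\subseteq Y_h\qquad\text{for every walk }\gamma\text{ from }g\text{ to }h\text{ of priority }k.$$
Informally, $c$ leads from $h$ to $g$, and every return walk of priority $k$ closes it into an acceptable loop.

**Lemma 10.**

1. *If $\ell$ is even, then $\Box\in G(h,\ell,h)$.*
2. *If $\gamma$ is a walk from $g$ to $g'$ of priority $k$, then $G(h,\max(k,\ell),g)\,S_\gamma\subseteq G(h,\ell,g')$.*
3. *If $h$ has priority $\ell$ and an edge labelled $e$ leads from $h$ to $h'$, then $G(h',\ell,h)\subseteq R_e$.*

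*Proof.* (1) Let $\gamma$ be a closed walk at $h$ of even priority. If it is empty, then $S_\gamma^\omega=\emptyset$. Otherwise the label of $\gamma^\omega$ is a suffix of a word in $\mathcal W$. It therefore factors as $\alpha\,e\,w_1\,e\,w_2\cdots$ with all $w_j\in\Pi_e$. By (7) and (10),
$$S_\gamma^\omega\subseteq S_\alpha(S_eR_e)^\omega\subseteq S_\alpha Y_e\subseteq Y_h.$$

(2) Let $d\in cS_\gamma$ with $c\in G(h,\max(k,\ell),g)$. Let $\delta$ be a walk from $g'$ to $h$ of priority $\ell$. Then $dS_\delta\subseteq cS_{\gamma\delta}$, and $\gamma\delta$ has priority $\max(k,\ell)$.

(3) For $r\in G(h',\ell,h)$ we have
$$(S_er)^\omega=S_e(rS_e)^\omega\subseteq S_eY_{h'}\subseteq Y_e.$$
So $r\in R_e$ by (7). ∎

A *partial run* is a context $p$ together with a map $\lambda$ from all its nodes, including holes, to vertices of $H$. It must satisfy two conditions.

* A non-hole node $u$ with $\lambda(u)=(q,\tau)$ carries the letter of $\tau$. For each $i$, an edge labelled $(\tau,i)$ leads from $\lambda(u)$ to the vertex at the $i$-th child of $u$.
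* Every infinite branch satisfies the parity condition.

For a hole $z$, let $k_z$ be the priority of the walk from the root to $z$. Call $p$ *sound* if, for all $k$ and $g$ and all choices
$$c_z\in G(\lambda(z),\max(k,k_z),g),$$
we have $p(c_z)_z\in G(\lambda(\mathrm{root}),k,g)$.

Trivial partial runs are sound. Directly from the definition, plugging sound partial runs into a sound partial run, with matching labels, gives a sound partial run.

**Lemma 11.** *Every partial run is sound.*

*Proof.* We use induction on the number of vertices of $H$ that label non-hole nodes of $p$. If there are none, $p$ is trivial.

Otherwise, choose such a vertex $h=(q,\tau)$ of largest priority $\ell$. An *$h$-node* is a non-hole node labelled $h$. A *factor* of $p$ is obtained from a subtree by turning an antichain of its nodes into holes, keeping their labels. By the induction hypothesis, every factor without $h$-nodes is sound.

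*Claim.* Let $p'$ be a factor whose root is an $h$-node. If $\ell$ is even, or if $p'$ has no other $h$-node, then $p'$ is sound.

Every hole $z$ of $p'$ has $k_z=\ell$. So let
$$c=p'(c_z)_z,\qquad c_z\in G(\lambda(z),\max(k,\ell),g),$$
and let $\gamma$ be a walk from $g$ to $h$ of priority $k$. We show that $cS_\gamma\subseteq M_\tau^\infty$. By (1), this gives $(cS_\gamma)^\omega\subseteq Y_h$, as required.

A member $d$ of $cS_\gamma$ has the form $p'(d_z)_z$ with $d_z\in c_zS_\gamma$. By Lemma 10(2),
$$d_z\in G(\lambda(z),\ell,h).$$
Cut $d$ at its own holes and at the $h$-nodes of $p'$. Consider a piece $a(r_1,\dots,r_n)$, where $a$ is the letter of $\tau$.

Each $r_i$ is obtained by filling the holes of a factor $p_i$ without $h$-nodes. Where a hole of $p_i$ is a hole $z$ of $p'$, it is filled with $d_z$. Where it is an $h$-node of $p'$, it is filled with $\Box$. The second case arises only for even $\ell$, and then $\Box\in G(h,\ell,h)$ by Lemma 10(1).

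All walks from the root of $p_i$ to its holes have priority at most $\ell$. Apply the soundness of $p_i$ with $\ell,h$ in place of $k,g$. This gives $r_i\in G(h_i,\ell,h)$, where $h_i$ labels the root of $p_i$. By Lemma 10(3), $r_i\in R_{(\tau,i)}$. So every piece lies in $M_\tau$, which proves the claim.

Next we show that the subtree of $p$ at every $h$-node is sound. If $\ell$ is even, this is the claim. If $\ell$ is odd, no branch contains infinitely many $h$-nodes, so we can use well-founded induction on the $h$-nodes. The factor from an $h$-node down to the next ones is sound by the claim. The subtrees at those next nodes are sound by the well-founded induction. Their composition is therefore sound.

Finally, $p$ is obtained by plugging such subtrees into the factor above its first $h$-nodes. That factor is sound, so $p$ is sound. ∎

**Proof of Theorem 2.** By Sections 4 and 5, it remains to show $X^\circ\subseteq X$. Let $t\in X^\circ$. Pair its labelling $\rho$ with the states reached by the deterministic automaton along each path. This gives a partial run without holes. Let $h$ be its root label.

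By Lemma 11, $t\in G(h,0,h)$. Taking the empty walk gives $t\in Y_h$, and $Y_h\subseteq X$ by condition 2. ∎

**Proof of Theorem 1.** By Lemmas 4–6, condition (a) implies (b) and (e), each of these implies (c), and (c) implies (d).

Assume (d) for $L$ and for its complement. By Theorem 2, the regular language $L^\circ\cup(T\setminus L)^\circ$ contains all regular trees. Its complement is regular and contains no regular tree, so it is empty. Since $L^\circ\subseteq L$ and $(T\setminus L)^\circ\subseteq T\setminus L$, we get $L=L^\circ$. ∎

## 7. Regular algebras: proof of Theorem 3

Fix $m$ and work over the alphabet $\Gamma_m$.

**Lemma 12.** *If $T\setminus L_a$ satisfies* (c) *for every $a\in A_m$, then all these $L_a$ are regular.*

*Proof.* By Lemma 6 and Theorem 2, there are regular languages $K_a\supseteq L_a$ containing the same regular trees as $L_a$. We may intersect them with the regular set of terms. For $a\ne b$, the regular language $K_a\cap K_b$ contains no regular tree, so it is empty. The $L_a$ partition the terms, so $K_a=L_a$. ∎

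**(i)⇔(ii).** The set of products of terms in $Y$ contains $a$ exactly when $Y\not\subseteq T\setminus L_a$. If (i) holds, take the product of the finitely many morphisms that Lemma 4 provides for the languages $T\setminus L_a$. If (ii) holds, every $T\setminus L_a$ satisfies (b), and Lemmas 5 and 12 apply.

We now define foldings. Given a tree with a cut, a *folding* is the tree $s$ defined by a finite system
$$s=u(\dots),\qquad y_j=d_j(\dots)\quad(1\le j\le k).$$
Here $u$ is the root piece, each $d_j$ is a piece at a non-root cut node, and every hole is filled with one of the unknowns $y_1,\dots,y_k$. Pieces are non-trivial, so the system has a unique solution. Condition (iii) says that every term, with any cut, has a folding that is a term with the same product.

**(i)⇒(iii).** Take $t\in L_a$, a cut of $t$, and an accepting run on $t$ of a parity automaton for $L_a$. Consider the following game on the states that occur at non-root cut nodes. In state $q$, Eve chooses such a node with state $q$. Adam chooses a hole of its piece, and the play moves to the state there. The priority of the move is the largest one above that hole in the piece. Eve wins if Adam is stuck or the parity condition holds.

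Eve wins from every state by following the given run. She therefore has a positional winning strategy $q\mapsto z_q$. Use one unknown $y_q$ for the piece at $z_q$, and fill every hole having state $q$ with $y_q$. The resulting folding inherits a run. Each infinite branch eventually stays in one piece or follows a play of the strategy, so this run is accepting.

**(iii)⇒(i), for ω-clones.** By Lemma 12, it suffices to verify (c) for $X=T\setminus L_a$.

If $uV^\omega$ meets $L_a$, folding shows that $uF^\omega$ meets $L_a$ for some finite $F\subseteq V$. So $X$ has finite character.

The argument for finite index parallels the finiteness of syntactic set-algebras in [CDK]. Treat $\Box$ as a further variable. Let $\operatorname{val}(c)$ record which variables occur in $c$, together with the product of $c$ as a term in those variables. A context consisting of a single variable is its own value. There are finitely many values. The associative law of an ω-clone has two consequences:

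* $\operatorname{val}(c(r_z)_z)$ depends only on $c$ and the values of the $r_z$;
* for $q\ne\Box$, $\operatorname{val}(pq^\omega)$ depends only on the values of $p$ and $q$.

Put $c\simeq c'$ if both or neither are trivial and, for every set $B$ of values, the sets $c\operatorname{val}^{-1}(B)$ and $c'\operatorname{val}^{-1}(B)$ realise the same values. This equivalence has finite index. We show that it refines $\equiv_X$.

Let $c\simeq c'$ be non-trivial, and suppose that $U(c'W)^\omega$ meets $L_a$. By (iii), some $s\in L_a$ is defined by a finite system
$$s=u(\dots),\qquad y_j=c'(w_{j,z})_z.$$
Here $u\in U$ and $w_{j,z}\in W$ have their holes filled with unknowns. If $u=\Box$, we use an additional unknown for the root piece.

Fix $j$. Replace the occurrences of $y_j$ by holes and unfold all other equations. This turns $u(\dots)$ into a context $p$ and each $w_{j,z}$ into a context $r_z$. We then have
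$$s=pq^\omega,\qquad q=c'(r_z)_z.$$
Apply $c\simeq c'$ with $B$ the set of values of the $r_z$. We obtain a map $f$ from the holes of $c$ to the holes of $c'$ such that $q'=c(r_{f(z)})_z$ has the same value as $q$.

Replace the $j$-th equation by $y_j=c(w_{j,f(z)})_z$. The new solution is $p(q')^\omega$, which is still in $L_a$. Doing this for each $j$ in turn produces a member of $L_a\cap U(cW)^\omega$. By symmetry, $c\equiv_X c'$. ∎

## 8. Sharpness

Condition (b) cannot be restricted to products of single non-trivial contexts. The non-regular language of [BK] and its complement satisfy that restricted condition, since a finitary ω-clone recognises them.

It is also necessary to impose (b) on both $L$ and its complement. We show this with a variant of the example in [BK]. Take two binary letters. A tree is *antiregular* if distinct nodes have distinct subtrees. Such trees exist [BK], and their subtrees are antiregular.

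**Proposition 13.** *The set $X$ of trees having an antiregular subtree satisfies* (b) *but is not regular.*

*Proof.* The set $X$ is non-empty and contains no regular tree, so it is not regular.

Call a context *tame* if it has no hole-free antiregular subtree. Contexts are of three kinds: trivial, hole-free, and other. Let $\varphi(V)$ be the set of kinds of the tame members of $V$. For $Y\subseteq T$, we have $Y\subseteq X$ exactly when $\varphi(Y)=\emptyset$.

A context $c(d_z)_z$ is tame exactly when $c$ and all $d_z$ are tame. It follows that $\varphi(U)$ and $\varphi(V)$ determine $\varphi(UV)$.

For infinite products, we claim that $V_0V_1\cdots$ contains a tame tree exactly when there is a sequence of tame contexts $c_n\in V_n$ of one of two forms:

* it is finite and ends with a hole-free context; or
* it is infinite, all its members have holes, and infinitely many are non-trivial.

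This condition depends only on the values $\varphi(V_n)$, so the claim completes the proof.

For necessity, follow a chain of holes in a sequence building a tame tree. Sufficiency for a finite sequence follows from the case of finite products.

For an infinite sequence, put $s_n=c_nc_{n+1}\cdots$. Every subtree of $s_0$ is either a hole-free subtree of some $c_n$, or contains some $s_n$ with $c_n$ non-trivial. Subtrees of the first type are not antiregular. Suppose such an $s_n$ were antiregular. Then the tame context $c_n$ would have no hole-free subtree, so it would have a hole on each side of its root. Thus $s_{n+1}$ would occur twice in $s_n$, a contradiction. Hence $s_0$ is tame. ∎
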